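\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\Pos}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{Positive birational maps of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $k$ be a subfield of $\R$. A rational function on the torus $\Gm^n$ is \emph{positive} if it is the quotient of two non-zero polynomials with non-negative coefficients in $k$. A birational self-map of $\Gm^n$ is a \emph{positive equivalence} if its components and those of its inverse are positive. These maps form a group, denoted here by $\Pos_n(k)$. For $k=\Q$ they are the changes of coordinates of the positive varieties of Berenstein and Kazhdan \cite{BK1,BK2}.

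The evident examples are the monomial maps, which form $\GL(n,\Z)$, and the \emph{elementary maps}
\[(x_1,\dots,x_n)\dashrightarrow \big(x_1,\dots,x_{n-1},f(x_1,\dots,x_{n-1})\,x_n^{\pm1}\big),\qquad f \text{ positive}.\]
They generate a subgroup $\E_n(k)$, which contains the cluster mutations. Berenstein and Kazhdan conjectured in \cite{BK2} that there is nothing else:\footnote{The conjecture is restated from memory, in our notation. No proof below depends on its original wording.}
\[\Pos_n(\Q)=\E_n(\Q)\quad\text{for every } n.\]
This is clear for $n=1$.

\bigskip

The closest known results concern maps that preserve the logarithmic volume form of the torus, with no positivity condition. For the complex torus of dimension two, Blanc \cite{Bla} proved that they are generated by translations, monomial maps and one mutation. Hacking and Keating \cite{HK} gave a version for the toric models of a log Calabi-Yau surface, and Corti and Kaloghiros \cite{CK} showed that the Sarkisov program respects volume forms.

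In the other direction, Lin and Shinder \cite{LS} constructed homomorphisms from $\Bir(\p^3_\Q)$ onto $\Z$ by counting exceptional divisors, using a link centred at a quintic curve of genus one. Loginov and Zhang \cite{LZ} showed that this invariant remains non-trivial on volume preserving maps. For the real plane, Zimmermann \cite{Zim} computed the abelianisation of the Cremona group. We will use the obstructions of \cite{LS} and \cite{Zim}. What has to be found are maps that these obstructions detect and that can be written, together with their inverses, without subtraction.

\bigskip

We show here that the conjecture fails in every dimension $n\ge 2$, and that some counterexamples survive the addition of any number of variables. We also determine the missing generators in the case of the real plane.

\bigskip

Take three pairs of conjugate non-real points of $\p^2$, not on a conic. The quintics singular at these six points form a net, which defines a \emph{standard quintic transformation} of $\p^2_\R$. Its inverse is of the same kind, so neither has a real base-point \cite[Definition 3.7 and Lemma 3.9]{Zim}. We call it \emph{triangular} if there is one pair on each coordinate line and if it maps the triangle $X,Y,Z\ge0$ onto itself. Examples are given, for each integer $t\ge 2$, by
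\[\begin{array}{c}
\varphi_t\colon (X:Y:Z)\dashrightarrow \big(XF_t(X,Y,Z):YF_t(Y,Z,X):ZF_t(Z,X,Y)\big),\vspace{0.15cm}\\
F_t(X,Y,Z)=t\,(tX^2+t^2Y^2+Z^2)^2+(t^3-1)^2\,Y^2Z^2.\end{array}\]
We view them as maps of $\Gm^2$ in the coordinates $x_1=X/Z$, $x_2=Y/Z$.

\begin{theo}\label{Main}
For each $n\ge 2$, the group $\Pos_n(\Q)$ is not generated by monomial and elementary maps. More precisely:
\begin{enumerate}
\item There is a homomorphism $\Pos_2(\Q)\to\bigoplus_\N\Z/2\Z$, trivial on $\E_2(\Q)$, which sends $\varphi_2,\varphi_3,\dots$ to a basis. No $\varphi_t$ belongs to $\E_2(\R)$.
\item There are $\psi_1,\psi_2,\ldots\in\Pos_3(\Q)$ and, for each $n\ge3$, a homomorphism $\Pos_n(\Q)\to\bigoplus_\N\Z$, trivial on $\E_n(\Q)$, which sends the maps $\psi_i\times\mathrm{id}$ to a basis.
\end{enumerate}
\end{theo}

In particular, $\E_n(\Q)$ and finitely many further maps never generate $\Pos_n(\Q)$, even as a normal subgroup.

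\begin{theo}\label{Gen}
The group $\Pos_2(\R)$ is generated by $\E_2(\R)$ and the triangular quintic transformations.
\end{theo}

Theorem~\ref{Main} needs three lemmas. We will use P\'olya's theorem \cite{Pol}: if a real form is strictly positive on the closed standard simplex, its product with a high power of the sum of the variables has positive coefficients. In particular, an element of $\R(u)$ which is regular and strictly positive on $\R_{>0}$ is a positive function.

\begin{lemm}\label{Lem:Quintic}
A triangular quintic transformation defined over $k$ belongs to $\Pos_2(k)$. Each $\varphi_t$ is a triangular quintic transformation.
\end{lemm}
\begin{proof}[Proof of Lemma~$\ref{Lem:Quintic}$]
The map and its inverse are local isomorphisms at all real points and preserve the triangle. Up to a permutation, each of them is thus of the form $(XA:YB:ZC)$, where $A,B,C$ have no zero on the closed triangle and have the same sign there. P\'olya's theorem gives the first assertion.

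For the second one, consider the three pairs
\[X=Y^2+tZ^2=0,\qquad Y=Z^2+tX^2=0,\qquad Z=X^2+tY^2=0.\]
A conic through them would be $aX^2+bY^2+cZ^2$ with $c=tb$, $a=tc$, $b=ta$, which is impossible as $t^3\ne1$. The quartic $F_t$ is singular at the last two pairs and vanishes at the first, so $XF_t$ is singular at all six points. By cyclic symmetry, so are the other two components of $\varphi_t$. The three components have different parities, so they are independent and span the net. Hence $\varphi_t$ is a standard quintic transformation. It preserves each coordinate line, so it permutes the four triangles cut out by these lines, and it visibly preserves the positive one.
\end{proof}

The next lemma produces positive equivalences from a purely local hypothesis. The idea is to put the positive part of the torus in a small region between a plane and a surface, and to shrink this region to a point.

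\begin{lemm}\label{Lem:Shrink}
Let $h\in\Q[s][x,y]$ be a cubic form in $x,y$ whose coefficient of $x^3$ does not vanish at $s=0$, and put $g=sx^2-y^2-h$. Let $(\OO,\mm)$ be the localisation of $\Q[x,y,z,s]$ at the origin. Suppose that $x',y',z'\in\mm$ are such that $\OO$ is also the localisation of $\Q[x',y',z',s]$ at the origin, and that
\begin{equation}\label{EqLoc}
x'-x,\ y'-y\in z\OO,\qquad z'\OO=z\OO,\qquad (g'-z')\OO=(g-z)\OO,
\end{equation}
where $g'=g(x',y',s)$. Put $s=\eps^2$ and
\[\xi_1=\frac{\eps x+y}{\eps x-y},\qquad \xi_2=\frac gh,\qquad \xi_3=\frac z{g-z},\]
and define $\xi_1',\xi_2',\xi_3'$ in the same way from $x',y',z'$. For every small enough rational $\eps>0$, both triples generate $\Q(x,y,z)$, and the map $\xi\dashrightarrow\xi'$ belongs to $\Pos_3(\Q)$.
\end{lemm}
\begin{proof}[Proof of Lemma~$\ref{Lem:Shrink}$]
We first keep $\eps$ as a variable. With $\mu=(\xi_1-1)/(\xi_1+1)$, we have
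\begin{equation}\label{EqInv}
\begin{array}{ll}
x=\dfrac{\eps^2(1-\mu^2)}{(1+\xi_2)\,h(1,\eps\mu)},\qquad& y=\eps\mu x,\vspace{0.2cm}\\
g=\dfrac{\xi_2}{1+\xi_2}(\eps x+y)(\eps x-y),\qquad& z=\dfrac{\xi_3}{1+\xi_3}\,g,
\end{array}\end{equation}
so the $\xi_i$ generate the field over $\Q(\eps)$. Let
\[A=\Q\Big[\eps,\frac1{1+\xi_1},\frac1{1+\xi_2},\frac1{1+\xi_3}\Big],\qquad R=(1+\eps A)^{-1}A.\]
The set $U=1+\eps R$ is the multiplicative group of quotients of elements of $1+\eps A$. Write $\gamma\ne0$ for the coefficient of $x^3$ in $h$ at $s=0$. Since $\mu\in A$, we have $h(1,\eps\mu)\in\gamma U$. By (\ref{EqInv}), the function $z/g$ lies in $R$, and
\[x,\quad y,\quad z,\quad \frac yx,\quad \frac zx,\quad \frac z{\eps x+y},\quad \frac z{\eps x-y}\]
lie in $\eps R$. In particular $\OO\subset R$ and $\mm\subset\eps R$.

We claim that $\xi_i'/\xi_i\in U$ for each $i$. As $x'-x$ and $y'-y$ lie in $zR$, both quotients $(\eps x'\pm y')/(\eps x\pm y)$ lie in $U$, which settles $i=1$. Likewise $x'/x\in U$ and $y'/x\in\eps R$, so $h(x',y')/x^3$ and $h(x,y)/x^3$ both lie in $\gamma U$. Since $g$ has order at least two in $x,y$, we have $g'-g\in z\mm$, so $g'/g\in U$. This settles $i=2$. Finally, write $z'=az$ and $g'-z'=b(g-z)$ with $a,b\in\OO^*$. Reducing modulo $\mm^2$ gives $a\equiv b$ modulo $\mm$, so $\xi_3'/\xi_3=a/b\in U$.

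Any element of $A$ can be written $M/N$, where $N=\prod(1+\xi_i)^d$ and $M$ is a polynomial of degree at most $d$ in each $\xi_i$. Every monomial in the $\xi_i$ that occurs in $M$ occurs in $N$ with a positive coefficient. Hence $N+\eps M$ has positive coefficients for small $\eps$. So each element of $U$ specialises to a positive function of $\xi$ for all small rational $\eps>0$, and so do the $\xi_i'$. The hypotheses are symmetric in the two systems of coordinates, so the inverse map is positive too.
\end{proof}

We will apply this to the following classical link (see \cite[\S3]{LS}). Let $C\subset\p^4$ be a smooth curve of genus one over $\Q$, embedded by a complete linear system of degree $5$. The quadrics through $C$ form a $\p^4$, whose general member $Q$ is smooth. They define a birational map
\[\chi\colon Q\dashrightarrow\p^3,\]
which blows up $C$ and then blows down a divisor to a smooth quintic curve $C'$. The points of $C'$ correspond to the secant lines of $C$ lying in $Q$, and this gives an isomorphism $C'\cong\Pic^2(C)$. The inverse of $\chi$ is given by the cubics through $C'$.

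\begin{lemm}\label{Lem:Cusp}
One can choose over $\Q$ the quadric $Q$, a second smooth quadric $Q_0\supset C$ and a point $w$ of $\Sigma=Q\cap Q_0$, so that the following hold, where $H_0$ is the tangent hyperplane of $Q_0$ at $w$.
\begin{enumerate}
\item The surface $\Sigma$ is a smooth del Pezzo quartic, and $\chi$ restricts to a contraction of five lines from $\Sigma$ onto a plane $\Pi$. No line of $\Sigma$ passes through $w$, and $\chi$ is a local isomorphism at $w$.
\item The tangent plane $\tau$ of $\Sigma$ at $w$ meets $Q_0$ in a double line.
\item The curve $H_0\cap\Sigma$ is geometrically integral. The surface $H_0\cap Q$ is smooth, and its image $S_0$ under $\chi$ is a smooth cubic, isomorphic to its blow-up at five points.
\end{enumerate}
\end{lemm}
\begin{proof}[Proof of Lemma~$\ref{Lem:Cusp}$]
A general plane meets $C'$ in five points with no three aligned, and $\chi^{-1}$ embeds its blow-up anticanonically. So $(1)$ holds for a general pencil of quadrics through $C$, a general member $Q$ and a general point $w$ of the base locus $\Sigma$.

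Let $\mathcal T$ be the variety of triples $(Q_0,m,w)$, where $Q_0\supset C$ is a smooth quadric, $m\subset Q_0$ is a line and $w\in m$. It is geometrically irreducible of dimension $8$. For a general triple, the link of $Q_0$ sends $m$ onto a conic, so the quadrics containing $C\cup m$ form exactly a pencil. Hence $\mathcal T$ is birational to a $\p^1$-bundle over the $7$-dimensional variety of flags $(m,w)$, and its rational points are Zariski dense.

The quadrics through $C$ define a dominant map $\p^4\dashrightarrow\p^4$, which is \'etale at a general point $w$. Those that are tangent at $w$ to a given plane thus form a pencil. Taking the polar plane of $m$ with respect to $Q_0$, we associate to a general point of $\mathcal T$ a pencil containing $Q_0$ and a point $w$ of its base locus, for which $(2)$ holds.

We check that a general pair $(\Sigma,w)$ arises in this way over $\overline\Q$. The members of the pencil restrict to binary quadratic forms on the tangent plane $\tau$. These have no common zero, as no line of $\Sigma$ contains $w$. So some member $Q_0$ cuts a double line $m$ on $\tau$. If $Q_0$ were one of the five cones of the pencil, with vertex $o$, then $\tau$ would contain $o$. This does not happen for general $w$, since the projection from $o$ is generically \'etale on $\Sigma$. So $Q_0$ is smooth, and $\tau$ is the polar plane of $m$.

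We can therefore choose a rational point of $\mathcal T$ for which $(1)$ and $(2)$ hold, with $Q$ a general rational member of the pencil. We can also ask that $H_0$ be transversal to $C$, since the dual varieties of $Q_0$ and $C$ are distinct irreducible hypersurfaces.

The curve $H_0\cap\Sigma$ is cut on the cone $H_0\cap Q_0$ by a quadric surface which is smooth at the vertex $w$ and contains no ruling. It meets a general ruling once outside $w$, so it is geometrically integral. Having arithmetic genus one, it is smooth outside $w$. By Bertini's theorem, $H_0\cap Q$ is smooth for general $Q$ in the pencil. It then contains no line joining two points of $H_0\cap C$, as such a line would lie in $H_0\cap\Sigma$. No four points of $C$ are coplanar. So the blow-up of $H_0\cap Q$ at $H_0\cap C$ is a del Pezzo surface of degree $3$, which $\chi$ embeds anticanonically.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Main}$]
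$(a)$ We begin with $n=2$. Let $I$ be the set of non-real complex numbers modulo conjugation and multiplication by $\R^*$. Zimmermann \cite[Theorem 1.1, \S3.2 and \S5]{Zim} constructs a homomorphism
\[\Bir(\p^2_\R)\to\bigoplus_I\Z/2\Z\]
which is trivial on all maps of degree at most $4$ and sends each standard quintic transformation to a basis vector. To find its index, parametrise over $\R$ the pencil of conics through two of the pairs of base-points, so that the two members made of non-real lines are at $0$ and $\infty$. The index is the parameter of the conic through a point of the third pair.

The group $\GL(2,\Z)$ is generated by maps of degree at most $2$. Factorising $f$ over $\R$ writes $(x_1,f(x_1)x_2)$ as a product of maps of degree at most $3$. So $\E_2(\R)$ lies in the kernel. For $\varphi_t$, we evaluate
\[\frac{tX^2+(tY+Z)^2}{tX^2+(tY-Z)^2}\]
at $(0:i\sqrt t:1)$, and find a number of argument $4\arctan(t^{3/2})$. For $t\ge2$ these arguments are distinct and lie between $3\pi/2$ and $2\pi$, so they give distinct elements of $I$. With Lemma~\ref{Lem:Quintic}, projecting onto the corresponding factors proves $(1)$.

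\medskip

$(b)$ To each quintic curve $C$ as above, we now associate an element $\psi_C$ of $\Pos_3(\Q)$. We take the data of Lemma~\ref{Lem:Cusp}, and identify $Q$ and $\p^3$ near $w$ by means of $\chi$.

The hyperplanes $H_s$ containing $\tau$ are the tangent hyperplanes at $w$ of the quadrics containing $\Sigma$. They give a pencil of cubic surfaces $S_s=\chi(H_s\cap Q)$. The plane cubics $S_s\cap\Pi$ are singular at $w$, and their tangent cones are the restrictions of these quadrics to $\tau$. These binary forms have no common zero, and the one at $s=0$ has rank one. We can thus choose the parameter $s$, and affine coordinates $x,y$ on $\Pi$ centred at $w$, so that $S_s\cap\Pi$ has equation
\[g=sx^2-y^2-h,\]
with $h$ a cubic form depending linearly on $s$. As $S_0\cap\Pi$ is irreducible, $y$ does not divide $h$ at $s=0$.

We define two rational retractions onto $\Pi$. For $s$ near $0$, the curves of bidegree $(1,2)$ and $(2,1)$ on $H_s\cap Q$ through the five points of $H_s\cap C$ become two skew lines of $S_s$, whose union is defined over $\Q(s)$. Let $r$ send $p\in\p^3$ to the point where $\Pi$ meets the line through $p$ that intersects both of them. For $s=0$, the two lines are not contained in the tangent plane $\Pi$ of $S_0$ at $w$, so they miss $w$. Their transversal through $w$ is not contained in $\Pi$, since it would meet the irreducible cubic $S_0\cap\Pi$ with multiplicity at least $4$. Hence $r$ is regular at $(w,0)\in\p^3\times\Aff^1$. Its restriction to $S_s$ is birational.

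The conic through the five points of $\Pi\cap C'$ becomes a line $\ell\subset\Sigma$, defined over $\Q$. The projection $Q\dashrightarrow\p^2$ from $\ell$ has lines as fibres. On $\Sigma$, it is the contraction of the five lines meeting $\ell$, so it is a local isomorphism at $w$. It thus defines a retraction $r'$ of $Q$ onto $\Sigma$, regular at $w$. For $s$ near $0$ we have $\ell\not\subset H_s$, so the restriction of $r'$ to $H_s\cap Q$ is birational.

Extend $x,y$ to $\p^3\times\Aff^1$ by means of $r$, and let $x',y'$ be their extensions by means of $r'$. Let $z$ be an affine coordinate on $\p^3$ near $w$ which vanishes on $\Pi$. Let $z'$ be the equation of $Q_0$ divided by two linear forms not vanishing at $w$, one of which vanishes on $\ell$. Then $z$ and $z'$ are local equations of $\Pi$, and have degree one on the general fibres of $r$ and $r'$ respectively. So both $(x,y,z,s)$ and $(x',y',z',s)$ are birational maps to $\Aff^4$ and local isomorphisms at $(w,0)$.

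Let $\mathcal S\subset\p^3\times\Aff^1$ be the family of the surfaces $S_s$. The map $(x,y,s)$ is birational on $\mathcal S$. It is \'etale at $(w,0)$, because $S_0$ is tangent to $\Pi$ at $w$, so it is a local isomorphism there. Hence $\mathcal S$ is locally a graph $z=G(x,y,s)$. Intersecting with $z=0$ shows that $G/g$ is a unit. After dividing $z$ by this unit, $\mathcal S$ is given by $z=g$. We normalise $z'$ in the same way.

The conditions (\ref{EqLoc}) now hold. We fix a small rational $\eps>0$, put $s=\eps^2$, and write
\[\alpha=(x,y,z)\colon\p^3\dashrightarrow\Aff^3,\qquad \beta=(x',y',z')\colon Q\dashrightarrow\Aff^3,\qquad \xi\colon\Aff^3\dashrightarrow\Gm^3.\]
By Lemma~\ref{Lem:Shrink}, the map $\psi_C=\xi\beta\chi^{-1}\alpha^{-1}\xi^{-1}$ belongs to $\Pos_3(\Q)$.

\medskip

$(c)$ We finally evaluate on $\psi_C$ the invariant of \cite{LS}, of which we only keep the part of genus one. It takes values in the free abelian group on the isomorphism classes of smooth curves of genus one over $\Q$. For a variety $F$, put $[F]=[C]$ if $F$ is stably birational to such a curve $C$, which is then unique, and $[F]=0$ otherwise. If a birational map $f\colon X\dashrightarrow X'$ restricts to an isomorphism $V\to V'$ of dense open subsets, put
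\[c(f)=\sum_{F'\subset X'\setminus V'}[F']-\sum_{F\subset X\setminus V}[F],\]
where the sums run over prime divisors. Shrinking $V$ adds the same terms to both sums. So $c(f)$ is well defined, and additive under composition. It does not change when $f$ is multiplied by the identity of a torus. It vanishes on $\E_n(\Q)$, since each generator is an automorphism of some dense open subset.

We have $c(\alpha)=c(\beta)=0$. Indeed, the blow-up of $\p^3$ along the two skew lines and the blow-up of $Q$ along $\ell$ contribute nothing, and each of them is a Zariski locally trivial $\p^1$-bundle over a smooth projective surface. The induced map to $\Pi\times\p^1$ is an isomorphism over dense open subsets of the two bases. A birational map of smooth projective surfaces only contracts geometrically rational curves, so the curves of geometric genus one removed from the two bases match. We obtain
\[c(\psi_C)=c(\chi^{-1})=[C']-[C].\]

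It remains to choose the curves, which we do as in \cite{LT,LS}. Let $J$ be an elliptic curve over $\Q$ with a rational point of order $5$. The group $H^1(\Q,\Z/5\Z)$ is infinite, and its map to $H^1(\Q,J)$ has finite kernel by the weak Mordell-Weil theorem. So the image contains torsors $C_1,C_2,\dots$ which generate distinct subgroups of order $5$. Each has a point of degree $5$, and thus embeds as a quintic in $\p^4$. The class of $C_i'=\Pic^2(C_i)$ is twice that of $C_i$. Two torsors are isomorphic as curves only if their classes agree up to $\mathrm{Aut}_\Q(J)=\{\pm1\}$, so all the curves $C_i,C_i'$ are pairwise non-isomorphic. We put $\psi_i=\psi_{C_i}$, and compose $c$ with the projection onto the span of the $[C_i']$. This proves $(2)$.
\end{proof}

For Theorem~\ref{Gen}, we first translate positivity into geometry. All surfaces and maps are now real, and toric surfaces are split. We write $\omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$ and $\Omega=\R_{>0}^2$.

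\begin{lemm}\label{Lem:Res}
Let $\varphi\in\Pos_2(\R)$. There are smooth toric surfaces $Y,Y'$ dominating $\p^2$ such that $\varphi\colon Y\dashrightarrow Y'$ is a local isomorphism along the closure of $\Omega$, and maps it onto the closure of $\Omega$. The form $\varphi^*\omega$ is proportional to $\omega$, and has no zero on the minimal resolution $\hat Y$ of $Y\dashrightarrow Y'$.
\end{lemm}
\begin{proof}[Proof of Lemma~$\ref{Lem:Res}$]
Write the components of $\varphi$ and $\varphi^{-1}$ as quotients of polynomials with non-negative coefficients. Tropicalisation is functorial on positive maps \cite[Corollary 2.10]{BK1}, so $\varphi$ induces a piecewise linear homeomorphism of $\R^2$ which is bijective on $\Z^2$. Choose a smooth complete fan that refines the normal fans of the Newton polygons occurring in $\varphi$, and whose image refines those occurring in $\varphi^{-1}$. The image is smooth too, and we can ask that both refine the fan of $\p^2$. They define $Y$ and $Y'$.

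In the coordinates $u,v$ of a maximal cone, each of our polynomials is a monomial times a polynomial with non-negative coefficients and non-zero constant term. So in the coordinates of two corresponding cones, both $\varphi$ and $\varphi^{-1}$ have the form $(ua,vb)$, with $a,b$ regular and strictly positive on $\R_{\ge0}^2$. This gives the first assertion.

In particular, $\varphi$ matches the components of the two toric boundaries, and is a local isomorphism at their nodes. A divisor lying over a point of $Y'$ other than a node is not a pole of $\omega$. So $\varphi^*\omega$ has only simple poles on $Y$, along the boundary, and is thus proportional to $\omega$.

If $\omega$ vanishes along an exceptional curve of $\hat Y\to Y$, it vanishes along all the curves obtained by blowing up points of it, hence along a $(-1)$-curve of $\hat Y$. This curve is then contracted in both $Y$ and $Y'$, contradicting minimality.
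\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Gen}$]
Let $G$ be the group generated by $\E_2(\R)$ and the triangular quintic transformations. It lies in $\Pos_2(\R)$ by Lemma~\ref{Lem:Quintic}. We take $\varphi\in\Pos_2(\R)$, and $\hat Y$ as in Lemma~\ref{Lem:Res}.

By a \emph{model} we mean a smooth projective surface $X$ obtained from $\hat Y$ by successively blowing up nodes of the polar divisor of $\omega$, and then applying a birational morphism. On a model, $\omega$ has no zero, so its polar divisor $D$ is anticanonical. A $(-1)$-curve is thus either a component of $D$, or meets $D$ transversally in one point. It follows that $D$ is a cycle of real rational curves with real nodes, or a rational curve with one node. The blow-up of a model at a node of $D$ is again a model.

On every model, $\Omega$ is a connected component of $(X\setminus D)(\R)$, which does not lie on both sides of $D$ at any smooth point. This holds before the contractions, by Lemma~\ref{Lem:Res}. It is not affected by contracting a component of $D$ or two disjoint conjugate curves. If $E\not\subset D$ is a real $(-1)$-curve, then $E(\R)\setminus D$ is connected and lies on both sides of $D$ at $E\cap D$. So $E$ misses the closure of $\Omega$, and its contraction does not affect the property either.

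A \emph{chart} is a pair of torus coordinates $(u,v)$ on a toric model with boundary $D$, with signs chosen so that $\Omega=\{u,v>0\}$. Two charts are in the same \emph{class} if they differ by an element of $G$. We have to show that $(x_1,x_2)$ and the pair of components of $\varphi$ are in the same class. We will attach a class to each model which is a Mori fibre space, and show that Sarkisov links do not change it.

\medskip

$(a)$ Call a fibration $\pi\colon X\to\p^1$ of a model by rational curves \emph{good} if two components of $D$ are sections. Contracting curves in the fibres, we reach a surface $\F_d$. Elementary transformations at the points where the two sections meet make them disjoint. Then $D$ consists of the two sections and two fibres, and we get a chart $(u,v)$ in which $\pi$ is given by $u$.

If $(u',v')$ is another such chart, comparing the poles of $\omega$ on the generic fibre gives $v'=f(u)v^{\pm1}$, and comparing the forms then gives $u'=\lambda u^{\pm1}$. Both charts identify $\Omega$ with $\R_{>0}^2$, so $\lambda>0$ and $f$ is regular and strictly positive on $\R_{>0}$. The two charts thus differ by an element of $\E_2(\R)$, and $\pi$ has a well defined class $[\pi]$.

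We claim that \emph{two good fibrations $\pi,\pi'$ whose fibres have intersection $1$ have the same class.} The morphism $(\pi,\pi')$ makes $\p^1\times\p^1$ a model, on which each component of $D$ has bidegree $(1,0)$, $(0,1)$ or $(1,1)$. If none has bidegree $(1,1)$, then $\pi$ and $\pi'$ are the two coordinates of a chart, and the claim holds. Otherwise, let $B$ be such a component. The pencil spanned by $B$ and $D-B$ becomes a good fibration $\pi''$ once its two base-points, which are nodes, are blown up. Each component of $D$ now lies in a fibre of $\pi''$, or is contracted by both $\pi$ and $\pi'$. So the first case applies to $(\pi,\pi'')$ and to $(\pi',\pi'')$.

\medskip

$(b)$ For a component $B$ of $D$, let $b(B)$ be its self-intersection, computed after blowing up the node if $B$ is singular. Call $B$ \emph{large} if $b(B)\ge1$. We can then successively blow up nodes of $D$ lying on $B$ until $B$ is smooth with $B^2=0$, and $|B|$ becomes a good fibration. The only choice is the number of blow-ups made at each of the two nodes on $B$. Two consecutive choices give fibres of intersection $1$, so by $(a)$ we obtain a well defined class $[B]$. Again by $(a)$,
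\begin{equation}\label{EqSec}
[B]=[\pi]\quad\text{if $B$ is large and is a section of a good fibration $\pi$.}
\end{equation}

Let $W\to X$ be a morphism of models which blows up a real point or a conjugate pair. We claim that \emph{a component $B$ which is large on $W$ has the same class on $W$ and on $X$.} This is clear if the centre is a node or is not on $B$. If it is another real point of $B$, the fibrations defining the two classes can be chosen with intersection $1$. If it is a pair on $B$, then $b(B)\ge3$ on $X$, and after blowing up nodes we can assume that $B$ is smooth with $B^2=3$. The system $|B|$ then maps $X$ birationally onto a cubic scroll in $\p^4$, possibly a cone. The ruling gives a fibration of $X$ with section $B$, which is good because $D$ has degree $2$ on the fibres. We conclude by applying (\ref{EqSec}) on $X$ and on $W$.

\medskip

$(c)$ We recall the real Sarkisov program (\cite[\S2]{Isk}, \cite[Appendix]{Cor}, \cite[\S2]{BM}). The rational real Mori fibre spaces are the plane, the sphere $Q_{3,1}$, the ruled surfaces $\F_d$, and the blow-up $\mathcal D_6$ of $Q_{3,1}$ at a conjugate pair, which is a conic bundle without real section. Up to inversion, the links between them are:
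\begin{itemize}
\item the blow-ups $\F_1\to\p^2$ and $\mathcal D_6\to Q_{3,1}$;
\item the map $\p^2\dashrightarrow Q_{3,1}$ that blows up a conjugate pair and contracts the line through it;
\item the elementary transformations of conic bundles, centred at a real point of a smooth fibre or at a conjugate pair lying in two distinct smooth fibres;
\item the exchange of the two rulings of $\F_0$.
\end{itemize}
Every birational map between two Mori fibre spaces is a product of links and isomorphisms. The factorisation is obtained by induction from the Noether-Fano inequality, and each blow-up in it is centred at a base-point of the map that remains to be factorised. When we apply it to $\varphi\colon\p^2\dashrightarrow\p^2$, all the surfaces that appear are therefore dominated by $\hat Y$, and are models.

Let $X$ be one of the Mori fibre spaces obtained. We check that its large components, and its fibration if that is good, define one and the same class, which we call $[X]$.

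On $\p^2$, all components are large. The pencils of lines through the nodes are good, and have the same class by $(a)$. A line of $D$ defines one of these pencils. A conic or a cubic in $D$ is a section of one of them, and is still large after blowing up the node.

On $Q_{3,1}$, either $D$ is irreducible with $b(D)=4$, or it consists of two conics, which are large and define the same pencil.

On a conic bundle whose fibration is good, the large components are sections, and (\ref{EqSec}) applies. If the fibration is not good, $D$ consists of a bisection $B$ and at most one smooth fibre. Then $b(B)=K_X^2-4$ is $4$ on $\F_d$ and $2$ on $\mathcal D_6$, and $B$ is the only large component.

\medskip

$(d)$ It remains to see that $[X]=[X']$ for each link $X\dashrightarrow X'$. For the exchange of rulings, either there is a large component, or both rulings are good and $(a)$ applies. An elementary transformation of a good fibration does not change the fibration.

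In the other cases, up to inverting the link, let $W\to X$ be the blow-up with which it starts. By $(b)$, it suffices to find a component which is large on $W$. A component with $b(B)\ge4$ on $X$ will do. If $D$ is a triangle in $\p^2$, one of its sides misses the centre. If $D$ is a pair of conics in $Q_{3,1}$, one of them misses the conjugate pair. On $\mathcal D_6$, the bisection $B$ stays large unless the centre is a conjugate pair $q,\bar q\in B$.

In this last case, $X\dashrightarrow X'$ is an isomorphism near the nodes. We blow up the same nodes on both sides until $B$ is smooth with $B^2=1$. The two systems $|B|$ give birational morphisms $\eta,\eta'$ to $\p^2$, which send $B$ and its two neighbours in $D$ onto three lines. They thus define charts, whose classes are $[X]$ and $[X']$.

The conic bundle is sent by $\eta$ onto a pencil of conics. This pencil has no real base-point, because there is no real section. One of its members is the union of the two sides other than $\eta(B)$, because $D-B$ lies in a fibre. So its base-points are two conjugate pairs, one on each of these sides. The pair $\eta(q),\eta(\bar q)$ lies on the third side and on two distinct members of the pencil, so the six points are not on a conic.

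On a common resolution, let $L,L'$ be the classes of lines for $\eta,\eta'$, let $e_1,\dots,e_4$ be the classes of the four base-points, and let $e_5,e_6$ be those of $q,\bar q$. A fibre has class $F=2L-e_1-\dots-e_4$, and the strict transform of $B$ has class
\[L-e_5-e_6=L'-(F-e_5)-(F-e_6).\]
Hence $L'=5L-2(e_1+\dots+e_6)$. The change of charts $\eta'\eta^{-1}$ is thus a standard quintic transformation. It preserves $\Omega$, so it is triangular, and $[X]=[X']$.

The two planes at the ends of the factorisation therefore have the same class, which means that $\varphi\in G$.
\end{proof}

\end{document}
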